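\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb R}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exactness of mean field theory for the $\SU(N)$ Polyakov loop model at finite density and large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\SU(N)$ Polyakov loop model with static quarks is studied at real chemical potential, where its Boltzmann weight is complex. We prove that its free energy in the 't~Hooft--Veneziano limit is given by homogeneous mean field theory. This holds for all positive couplings and all quark masses, uniformly over the regular graphs of a given degree, and the limit is given by an explicit variational formula. In the presence of quarks, the mean field equations have at most one positive solution and there is no first order transition. For heavy quarks, we prove the conjecture of Borisenko, Chelnokov and Voloshyn that the model has only one phase transition. The one-site integral is a sum of Toeplitz determinants with winding numbers of order $N$, which we evaluate by a maximum principle.
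\end{abstract}

\section{Introduction}

Polyakov loop models are lattice spin systems with values in $\SU(N)$ which describe strongly coupled gauge theory with static quarks at positive temperature. A real chemical potential makes their action complex. They are therefore a standard testing ground for the sign problem of QCD at finite density.

Their large $N$ limit has been investigated by several groups. Damgaard and Patk\'os \cite{DP} treated zero chemical potential by mean field theory and found a transition of Gross--Witten--Wadia type \cite{GW,Wa}. Christensen \cite{Ch} included the chemical potential, but integrated over $\mathrm U(N)$, for which it drops out. Mean field theory for $\SU(N)$ was discussed by Greensite and Splittorff \cite{GS}. Borisenko, Chelnokov and Voloshyn showed in \cite{BCV1} that the two groups have different large $N$ limits. In \cite{BCV2}, they obtained the critical surface of the heavy quark model, along with expansions of the free energy near this surface and far from it. They conjectured that no further transition lies between the two regimes. More recently, Voloshyn \cite{Vo1,Vo2} treated the full static determinant by the resolvent method, following in \cite{Vo2} the homogeneous branch of solutions which is connected to zero coupling. A related one-site model is studied by Malik \cite{Ma}.

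These solutions rest on the belief that mean field theory is exact at large $N$, or equivalently on the restriction to translation invariant saddle points. For a positive weight this would follow from a large deviation principle. At finite density the saddle points are complex, and it is not clear which of them contribute. Nor is homogeneity automatic: scalar field theories with the same kind of complex action form spatial patterns \cite{SSMO}. To our knowledge, not even the existence of the limiting free energy has been proved at non-zero chemical potential.

Our main result, Theorem~\ref{thm:lattice}, settles this problem. The free energy converges to the homogeneous mean field value in every dimension and in all phases. Theorem~\ref{thm:unique} shows that no second branch of solutions competes, so quarks remove the first order deconfinement transition entirely. Theorem~\ref{thm:heavy} proves the conjecture of \cite{BCV2}. All these results concern the free energy at order $N^2$ and its derivatives. We do not study correlation functions.

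The proof has two parts. The one-site integral is a sum of Toeplitz determinants over all winding numbers. For polynomial symbols, these determinants solve the Desnanot--Jacobi recursion, which we regard as a monotone elliptic difference scheme in the spirit of Barles and Souganidis \cite{BS}. Comparison with an explicit solution of the limiting equation gives their asymptotics. For the lattice model we use the positive flux representation of Gattringer \cite{Ga}, see also \cite{BCV0}. The one-site rate function does not have the convexity needed to average the fluxes directly. However, the signs of the explicit second derivatives show that it is majorized by a sum of two convex functions, with equality on the diagonal. Jensen's inequality then shows that a constant flux is optimal.

We now define the model. Let $\Gamma$ be a finite $D$-regular graph with vertex set $V$, for instance a $d$-dimensional discrete torus with $D=2d$. Let $\vec E$ be the set of ordered pairs of neighbours. For $\gamma>0$, the partition function is
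\begin{equation}\label{defZ}
Z_{N,\Gamma}=\int_{\SU(N)^V}\exp\bigg(\frac\gamma D\sum_{(x,x')\in\vec E}\Tr U_x\Tr U_{x'}^*\bigg)\prod_{x\in V}\Phi_N(U_x)\ud U_x
\end{equation}
where $\mathrm dU$ is the Haar probability measure and
\begin{equation}\label{defPhi}
\Phi_N(U)=e^{Nh_+\Tr U+Nh_-\Tr U^*}\prod_{i=1}^{M_N}\det(1+\xi_iU)
\end{equation}
with $h_\pm\ge0$ and $\xi_i>0$. The exponential is the heavy quark approximation, and the determinants are static quarks. Antiquarks are included up to a constant factor, since
\begin{equation}\label{anti}
\det(1+zU^*)=z^N\det(1+z^{-1}U)\qquad\text{on }\SU(N).
\end{equation}
The $\xi_i$ may depend on $N$. The 't~Hooft--Veneziano limit is the following assumption, which we make throughout. There is a finite measure $\nu$ on $(0,\infty)$, possibly zero, such that
\begin{equation}\label{A}
\nu_N:=\frac1N\sum_{i=1}^{M_N}\delta_{\xi_i}\to\nu\ \text{ weakly},\qquad\int|\log\xi|\ud\nu_N\to\int|\log\xi|\ud\nu<\infty.
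\end{equation}
The total mass of $\nu$ is denoted by $M$. Turning on a \emph{chemical potential} $\mu\in\R$ means replacing $h_\pm$ by $e^{\pm\mu}h_\pm$ and each $\xi_i$ by $e^\mu\xi_i$.

The results are collected in Section~\ref{s:main}. The derivatives of the limiting one-site free energy are computed in Section~\ref{s:deriv}. Sections~\ref{s:onesite} and~\ref{s:lattice} contain the asymptotic analysis for the one-site integral and for the lattice model. The statements on the phase diagram are proved in Section~\ref{s:phase}.

\section{Main results}\label{s:main}

We begin with a single site, then pass to the lattice and to its phase diagram. Subscripts which are variables denote partial derivatives, and $c,C$ denote positive constants.

\subsection{Free energy of the one-site integral}

For $a,b\ge0$, let
\begin{equation}\label{defI}
I_N(a,b)=\int_{\SU(N)}e^{Na\Tr U+Nb\Tr U^*}\prod_{i=1}^{M_N}\det(1+\xi_iU)\ud U.
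\end{equation}
For $z>0$, $u\in\R$ and $0\le v\le1$, we set
\begin{align}
\sigma(z,v)&=\log\frac{1+z+\sqrt{(1+z)^2-4vz}}2,\\
S(u,v)&=(1-v)(ae^u+be^{-u})+\int\sigma(\xi e^u,v)\ud\nu(\xi).\label{defS}
\end{align}
From $S$ we define, for $n>0$ and $q\in\R$,
\begin{equation}\label{defF}
\begin{gathered}
g(n,q)=\inf_{u\in\R}\ \sup_{0<v\le1}\{n\log v-qu+S(u,v)\},\\
f(n,q)=\int_0^ng(n',q)\ud n',\qquad F(a,b)=\sup_{q\in\R}f(1,q).
\end{gathered}
\end{equation}
The variables $n$ and $q$ are the size and the winding number of a Toeplitz determinant, divided by $N$.

\begin{theorem}[One-site free energy]\label{thm:onesite}
For all $a,b>0$,
\[\lim_{N\to\infty}N^{-2}\log I_N(a,b)=F(a,b).\]
The function $F$ is continuously differentiable on $(0,\infty)^2$.
\end{theorem}

\subsection{Free energy of the lattice model}

Let
\begin{equation}\label{defG}
\wt F(a,b)=F(h_++a,h_-+b),\qquad G(p)=\min_{a,b>0,\ ab=p}\wt F(a,b),
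\end{equation}
and
\begin{equation}\label{defFF}
\FF=\sup_{p>0}\Big\{G(p)-\frac p\gamma\Big\}.
\end{equation}
The conditions for $\wt F(a,b)-ab/\gamma$ to be stationary are the \emph{mean field equations}
\begin{equation}\label{MF}
a=\gamma\wt F_b(a,b),\qquad b=\gamma\wt F_a(a,b).
\end{equation}

\begin{theorem}[Exactness of mean field theory]\label{thm:lattice}
For all $\gamma>0$, $h_\pm\ge0$ and $D\ge1$,
\[\lim_{N\to\infty}\ \sup_\Gamma\bigg|\frac{\log Z_{N,\Gamma}}{N^2|V|}-\FF\bigg|=0\]
where the supremum is over all finite $D$-regular graphs.
\end{theorem}

In particular, the large $N$ limit and the infinite volume limit commute.

\subsection{Phase diagram}

We write $\FF(\gamma,\mu)$ for the free energy at chemical potential $\mu$, and call $\pa_\mu\FF$ the \emph{baryon density}.

\begin{theorem}[Absence of first order transitions]\label{thm:unique}
Suppose that $h_+$, $h_-$ and $\nu$ are not all zero.
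\begin{enumerate}
\item The function $G$ is strictly concave, and \eqref{MF} has at most one solution with $a,b>0$. If there is one, then $\FF=\wt F(a,b)-ab/\gamma$. Otherwise $\FF=G(0+)$.
\item The function $\FF(\gamma,\mu)$ is continuously differentiable on $(0,\infty)\times\R$. The first derivatives of $(N^2|V|)^{-1}\log Z_{N,\Gamma}$ in $\gamma$ and $\mu$ converge to those of $\FF$, uniformly in $\Gamma$.
\end{enumerate}
\end{theorem}

The hypothesis is necessary, since the pure gauge model has a first order transition at $\gamma=1$, see \cite{DP,BCV2}.

The \emph{heavy quark model} is the case $\nu=0$, $h_\pm=he^{\pm\mu}$ with $h>0$. For $0<y\le1/2$, let
\[\mu_c(y)=\arccosh\frac1{2y}-\sqrt{1-4y^2}.\]
In the parameter space $\{(\gamma,h,\mu):\gamma,h>0\}$, we define
\[\mathcal C=\Big\{\gamma<1,\quad y_0:=\frac h{1-\gamma}\le\frac12,\quad|\mu|\le\mu_c(y_0)\Big\}.\]

\begin{theorem}[Heavy quarks]\label{thm:heavy}
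In the heavy quark model, the following holds.
\begin{enumerate}
\item On $\mathcal C$, we have $\FF=h^2/(1-\gamma)$.
\item Outside $\mathcal C$, the free energy is real analytic, and the baryon density is non-zero if $\mu\ne0$.
\item If $\gamma<1$ and $y_0<1/2$, then $\pa_\mu\FF\sim z/\log(1/z)$ as $z=\mu-\mu_c(y_0)\downarrow0$.
\end{enumerate}
Consequently, $\FF$ fails to be analytic exactly on the boundary of $\mathcal C$.
\end{theorem}

\begin{remark}
The critical surface and the logarithm in the third assertion were found in \cite{BCV1,BCV2} by a saddle point calculation. The parameters $b$ and $\alpha$ of \cite{BCV2} are our $\gamma$ and $2h$. The analyticity in the second assertion is the conjecture made after equation (59) there.
\end{remark}

\section{Derivatives of the limiting free energy}\label{s:deriv}

This section is only concerned with the functions in \eqref{defF}.

\subsection{Elementary bounds and continuity}

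Put
\[t=\frac{z-1}{z+1},\qquad R=\sqrt{1-v(1-t^2)}\in[|t|,1].\]
Then $\sigma=\log(1+z)+\log\frac{1+R}2$. For $v<1$, differentiation gives
\begin{equation}\label{dsigma}
z\sigma_z=\frac12\Big(1+\frac tR\Big)\in[0,1],\qquad-v\sigma_v=\frac12\Big(\frac1R-1\Big)\ge0.
\end{equation}
We also note that $\sigma(z,1)=\log\max(1,z)$, and that uniformly in $v$
\begin{equation}\label{sigmaprop}
\sigma(z,v)=\log z+\sigma(1/z,v),\qquad\sigma(z,v)=(1-v)z+O(z^2)\quad(z\to0).
\end{equation}
From now on $t$ and $R$ are evaluated at $z=\xi e^u$, and
\[\rho=e^u,\qquad A=a\rho,\qquad B=b/\rho.\]
The saddle point equations in \eqref{defF} are
\begin{equation}\label{saddle}
\begin{aligned}
n&=-vS_v=v(A+B)+\frac12\int\Big(\frac1R-1\Big)\ud\nu,\\
q&=S_u=(1-v)(A-B)+\frac12\int\Big(1+\frac tR\Big)\ud\nu.
\end{aligned}
\end{equation}
Regard these as defining $n,q$ as functions of $u,v$. With $\omega=(1-t^2)/(4R^3)$, we find
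\begin{equation}\label{CR}
\begin{gathered}
n_v=A+B+\int\omega\ud\nu,\qquad q_v=B-A+\int t\omega\ud\nu,\\
n_u=-vq_v,\qquad q_u=(1-v)n_v.
\end{gathered}
\end{equation}
Thus $S$ is convex in $u$, non-increasing in $v$ and concave in $\log v$. In particular, a solution of \eqref{saddle} with $0<v<1$ realizes the value $g(n,q)$.

Taking $u=\pm1$ and $u=0$ in \eqref{defF} gives
\begin{equation}\label{upperF}
f(1,q)\le\max_\pm S(\pm1,0)-|q|,\qquad F(a,b)\le a+b+\int\log(1+\xi)\ud\nu.
\end{equation}
Taking $v=\eps\in(0,1]$ and $q=(1-\eps)(a-b)$, and using $\sigma\ge0$, gives
\begin{equation}\label{lowerF}
F(a,b)\ge(1-\eps)(a+b)+\log\eps.
\end{equation}
In particular $F\ge0$, and the minimum in \eqref{defG} is attained once $F$ is known to be continuous.

\begin{lemma}\label{lem:cont}
Let $a,b>0$. Let $S^j$ be continuous functions on $\R\times[0,1]$, convex in $u$ and non-increasing in $v$, which converge to $S$ uniformly on compact sets. Then the numbers obtained from $S^j$ by \eqref{defF} converge to $F(a,b)$.
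\end{lemma}

\begin{proof}
The supremum over $v$ in \eqref{defF} is a convex function of $u$. It converges uniformly for $0<n\le1$ and bounded $u,q$. Its limit is at most $S(0,0)$ at $u=0$, and at least $(ae^u+be^{-u})/2-|qu|-\log2$ everywhere. Hence for bounded $q$ and large $j$, the infimum over $u$ is attained in a fixed compact interval. So $f^j(1,q)\to f(1,q)$ locally uniformly. The first bound in \eqref{upperF} holds for $S^j$ too, and it controls large $|q|$.
\end{proof}

\subsection{Second derivatives}

\begin{definition}
The measure $\nu$ is \emph{regular} if it dominates a measure with a positive continuous density on $(0,\infty)$. For arbitrary $\nu$ and $0<\delta\le1$, let $\nu^\delta=\nu+\delta\nu_0$, where $\nu_0$ is the standard log-normal law. Quantities which belong to the regular measure $\nu^\delta$ carry the superscript $\delta$.
\end{definition}

\begin{lemma}\label{lem:hess}
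Let $\nu$ be regular. Let either $a,b>0$ and $\mathcal J=\R$, or $a=b=0$ and $\mathcal J=(0,M)$. Then \eqref{saddle} is a diffeomorphism from $\R\times[0,1)$ onto $[0,\infty)\times\mathcal J$. The function $f$ is smooth for $n>0$, $q\in\mathcal J$, and
\begin{equation}\label{fnn}
f_{nn}=\log v,\qquad f_{nq}=-u,\qquad f_{qq}=\log(1-v).
\end{equation}
If $a,b>0$, then $f$ is smooth in $a,b$ as well, and
\begin{equation}\label{fab}
\begin{gathered}
f_{aq}=v\rho,\qquad f_{bq}=-v/\rho,\qquad f_{ab}=v,\\
f_{aa}=-v(1-v)\rho^2,\qquad f_{bb}=-v(1-v)\rho^{-2}.
\end{gathered}
\end{equation}
Furthermore, with $\chi(t)=\frac{(1-R)(R-t)}{2R(1-t)}\ge0$,
\begin{equation}\label{fa}
\begin{aligned}
\rho^{-1}f_a&=vB+v(1-v)A+\int\chi(-t)\ud\nu,\\
\rho f_b&=vA+v(1-v)B+\int\chi(t)\ud\nu.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CR}, the Jacobian $n_vq_u-n_uq_v=(1-v)n_v^2+vq_v^2$ is positive. For fixed $u$, the function $n$ increases from $0$ to $\infty$ on $0\le v<1$, because $\int|t|^{-1}\ud\nu=\infty$ for regular $\nu$. Each level set of $n$ is therefore a graph over $u\in\R$, and $q$ increases along it. If $a,b>0$, then
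\begin{equation}\label{AB}
|q-(A-B)|\le n+M,
\end{equation}
so $q$ runs over $\R$. If $a=b=0$, then $t/R$ lies between $t$ and its sign, so $q$ runs over $(0,M)$. This proves the first claim.

The ratio $v/n$ is smooth and positive up to $n=0$. Hence $g-n\log n$ is smooth up to $n=0$, and we may differentiate under the integral in \eqref{defF}. By stationarity,
\[g_n=\log v,\qquad g_q=-u,\qquad g_a=(1-v)\rho,\qquad g_b=(1-v)/\rho.\]
Inverting \eqref{CR} gives $v_n=(1-v)u_q$ and $v_q=-vu_n$. Therefore
\[g_{qq}=\pa_n\log(1-v),\qquad g_{aq}=\pa_n(v\rho),\qquad g_{bq}=-\pa_n(v/\rho).\]
The equality of mixed derivatives now gives $u_a=-\pa_n(v\rho)$ and $v_a=v\,\pa_n((1-v)\rho)$. Consequently,
\begin{align*}
g_{aa}&=\rho\big((1-v)u_a-v_a\big)=-\pa_n\big(v(1-v)\rho^2\big),\\
g_{ab}&=-\rho^{-1}\big((1-v)u_a+v_a\big)=v_n,
\end{align*}
and in the same way $g_{bb}=-\pa_n(v(1-v)\rho^{-2})$. Since $v=0$ at $n=0$, integration in $n$ proves \eqref{fnn} and \eqref{fab}.

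Finally, regard $f_b$ as a function of $(u,v)$. It vanishes at $v=0$, and
\[\rho\,\pa_vf_b=(1-v)n_v-vq_v=A+(1-2v)B+\int(1-v-vt)\omega\ud\nu.\]
At fixed $t$, we have $(1-v-vt)\omega\ud v=-\frac{R^2-t}{2R^2(1-t)}\ud R$. Its integral from $0$ to $v$ is $\chi(t)$. This gives the formula for $f_b$, and the one for $f_a$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:hess}
Let $\nu$ be regular and $a,b>0$. Then $f(1,\cdot)$ has a unique maximizer $q_*$ and $F$ is smooth. If $(u,v)$ corresponds to $(n,q)=(1,q_*)$, then
\begin{equation}\label{Fhess}
F_{aa}=\rho^2\kappa,\qquad F_{bb}=\rho^{-2}\kappa,\qquad F_{ab}=v^2-\kappa
\end{equation}
where
\[\kappa=\frac{v^2}{|\log(1-v)|}-v(1-v)\in(0,v^2).\]
Moreover,
\begin{equation}\label{Fgrad}
F_a\ge bv,\quad F_b\ge av,\quad\rho^{-1}(F_a-bv)+\rho(F_b-av)\ge\frac v8\int(1-t^2)\ud\nu.
\end{equation}
We have $v\ge c$, where $c$ depends only on upper bounds for $a$, $b$ and $\int(1+|\log\xi|)\ud\nu$. If $a,b$ are also bounded away from $0$, then $|u|\le C$.

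For arbitrary $\nu$, we have $F^\delta\downarrow F$ as $\delta\downarrow0$. The gradients converge locally uniformly, and $F\in C^1((0,\infty)^2)$.
\end{proposition}

\begin{proof}
The maximizer exists by \eqref{upperF}. It is unique and smooth in $a,b$, since $f_{qq}<0$. For $i,j\in\{a,b\}$, we have $F_i=f_i$ and $F_{ij}=f_{ij}-f_{iq}f_{jq}/f_{qq}$, which gives \eqref{Fhess}. The bounds on $\kappa$ follow from $v<|\log(1-v)|<v/(1-v)$. The inequalities \eqref{Fgrad} follow from \eqref{fa} and from $\chi(-|t|)\ge(1-R)/4\ge v(1-t^2)/8$.

By \eqref{upperF} and $F\ge0$, the maximizer $q_*$ is bounded. By \eqref{AB}, so is $A+B\le|A-B|+2\sqrt{ab}$. This gives the bound on $u$. The first equation in \eqref{saddle} implies $1\le Cv+\frac M2((1-v)^{-1/2}-1)$, so $v\ge c$.

Finally, $F^\delta\downarrow F$ by Lemma~\ref{lem:cont} and $\sigma\ge0$. The Hessians of $F^\delta$ are locally bounded uniformly in $\delta$, which gives the last assertion.
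\end{proof}

\begin{remark}
For $\nu=0$, the function $f$ is homogeneous of degree two in $(n,q,a,b)$. For $q\neq0$ the formulas of Lemma~\ref{lem:hess} remain valid, see Section~\ref{ss:heavy}. Euler's identity then gives the closed form
\begin{multline*}
f(1,q)=\tfrac12\log v+\tfrac12q^2\log(1-v)-qu+(1-v)(A+B)\\+qv(A-B)+vAB-\tfrac12v(1-v)(A^2+B^2)
\end{multline*}
where $v(A+B)=1$ and $(1-v)(A-B)=q$. As $b\to0$, this reduces to the formula in \cite[Sec.~2]{BCV1}.
\end{remark}

\section{Asymptotic analysis for the one-site integral}\label{s:onesite}

In this section, we prove Theorem~\ref{thm:onesite}. We use the Cauchy, Jacobi--Trudi and hook--content formulas from \cite[Ch.~I]{Mac}. We also use that on $\SU(N)$, the characters $s_\lambda(U)$ and $s_{\bar\lambda}(U)$ coincide if $\lambda-\bar\lambda\in\mathbb Z\cdot(1^N)$, and are orthogonal otherwise.

\subsection{Polynomial symbols}

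\begin{proposition}\label{prop:poly}
If $\nu\ne0$, then $N^{-2}\log I_N(0,0)$ converges to the value of \eqref{defF} for $a=b=0$.
\end{proposition}

\begin{proof}
Let $e_j$ be the elementary symmetric polynomials in $\xi_1\ge\dots\ge\xi_{M_N}$. For $k\ge0$ and $0\le l\le M_N$, consider the Toeplitz determinant
\[T(k,l)=\det(e_{l+i-j})_{i,j=1}^k=s_{(k^l)}(\xi_1,\dots,\xi_{M_N})>0.\]
The dual Cauchy identity gives
\begin{equation}\label{sumT}
I_N(0,0)=\sum_{l=0}^{M_N}T(N,l).
\end{equation}
For $k\ge1$ and $0<l<M_N$, the Desnanot--Jacobi identity reads
\[T(k,l)^2=T(k+1,l)T(k-1,l)+T(k,l+1)T(k,l-1).\]
Put $\tau_N(k/N,l/N)=N^{-2}\log T(k,l)$. If $\Delta_n,\Delta_q$ are the centred second difference quotients with step $1/N$, then the identity becomes
\begin{equation}\label{scheme}
e^{\Delta_n\tau_N}+e^{\Delta_q\tau_N}=1.
\end{equation}
We assume that $\nu$ is regular until Step 3.

\emph{Step 1. Boundary behaviour.} For $v\in\{0,1\}$, let $\ell_v(q)=\inf_u\{S(u,v)-qu\}$. Then $\ell_1\le g\le\ell_0$. These functions equal $-\infty$ outside $[0,M]$. On $[0,M]$ they are finite, concave and upper semicontinuous in $q$, hence continuous. The functions $\ell_0$ and $\ell_1$ agree at $q=0$ and at $q=M$. As $n\to\infty$, we have $g(n,q)\downarrow\ell_1(q)$, uniformly by Dini's theorem. Thus
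\begin{equation}\label{bdf}
\begin{gathered}
0\le f(n,q)-n\ell_1(q)\le n(\ell_0(q)-\ell_1(q)),\\
f(n,q)-n\ell_1(q)=o(n)\quad\text{uniformly in $q$ as }n\to\infty.
\end{gathered}
\end{equation}
The largest monomial of $s_{(k^l)}$ is $(\xi_1\cdots\xi_l)^k$, and the sum of its coefficients is
\[\prod_{i\le l}\prod_{j\le M_N-l}\Big(1+\frac k{i+j-1}\Big).\]
Let $\ell^N(l/N)=N^{-1}\sum_{i\le l}\log\xi_i$. Using $\log(1+z)\le\sqrt z$, we get
\begin{equation}\label{bdtau}
0\le\tau_N(n,q)-n\ell^N(q)\le C\sqrt n\,\min\{q,M_N/N-q\}.
\end{equation}
The number $\ell_1(q)$ is the integral of $\log\xi$ over the rightmost part of $\nu$ of mass $q$. Hence $\ell^N(q)-\ell_1(\min\{q,M\})\to0$ uniformly, by \eqref{A}.

\emph{Step 2. Comparison.} Fix $\eps>0$, and consider the grid points of the rectangle $[\eta,1/\eta]\times[\eta,M-\eta]$. Call a grid point a boundary point if one of its four neighbours is outside the rectangle. If $\eta$ is small and then $N$ is large, \eqref{bdf} and \eqref{bdtau} show that $|\tau_N-f|\le\eps(1+n)$ at all boundary points.

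Suppose that $\tau_N-f-\eps n+\eps q^2$ attains its maximum at a grid point which is not a boundary point. There $\Delta_n\tau_N\le\Delta_nf$ and $\Delta_q\tau_N\le\Delta_qf-2\eps$. By \eqref{scheme} and \eqref{fnn},
\[1\le v+(1-v)e^{-2\eps}+o(1).\]
This is impossible for large $N$, since $v$ is bounded away from $1$ on the rectangle. In the same way, an interior maximum of $f-\tau_N-\eps n+\eps q^2$ would give $1\ge v+(1-v)e^{2\eps}-o(1)$, which is also impossible.

Both maxima are thus attained at boundary points, and $|\tau_N-f|\le\eps(1+n+M^2)$ on the whole grid in the rectangle. For $n=1$ and $q\notin[\eta,M-\eta]$, Step 1 applies directly. So $\tau_N(1,q)-f(1,\min\{q,M\})\to0$ uniformly, and the assertion follows from \eqref{sumT}.

\emph{Step 3. General $\nu$.} Replace $\xi_i$ by $\xi_ie^{\delta z_i}$, where the $z_i$ are a typical sample of independent standard normal variables. By the law of large numbers, they can be chosen so that $\sum|z_i|\le(M+o(1))N$ and \eqref{A} holds. The new limiting measure is the multiplicative convolution of $\nu$ with a log-normal law, hence it is regular.

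The polynomial \eqref{sumT} has non-negative coefficients and degree at most $N$ in each $\xi_i$. So $N^{-2}\log I_N(0,0)$ changes by at most $\delta M+o(1)$. By \eqref{dsigma}, the function $S$ changes by at most $\delta M$, and so does \eqref{defF}. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:onesite}}

The differentiability was shown in Proposition~\ref{prop:hess}. For a positive integer $K$, let $I^K_N(a,b)$ be the integral \eqref{defI} with the exponential replaced by
\[\det(1+aU/K)^{KN}\det(1+bU^*/K)^{KN}.\]
By \eqref{anti}, Proposition~\ref{prop:poly} applies to it, with the measure $\nu+K\delta_{a/K}+K\delta_{K/b}$. We use the first relation in \eqref{sigmaprop} and shift $q$ by $K$. This shows that $N^{-2}\log I^K_N(a,b)$ converges to the number $F^K(a,b)$ obtained by \eqref{defF} from
\[K\sigma(ae^u/K,v)+K\sigma(be^{-u}/K,v)+\int\sigma(\xi e^u,v)\ud\nu.\]
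By \eqref{sigmaprop} and Lemma~\ref{lem:cont},
\begin{equation}\label{FK}
F^K(a_K,b_K)\to F(a,b)\qquad\text{whenever }(a_K,b_K)\to(a,b).
\end{equation}

\emph{Step 1. Lower bound.} Let $\lambda$ have at most $N$ rows. The coefficients of $s_\lambda(U)$ in $e^{Na\Tr U}$ and in $\det(1+aU/K)^{KN}$ are
\begin{equation}\label{hook}
\prod_{(i,j)\in\lambda}\frac{Na}{\mathrm{hook}(i,j)}\qquad\text{and}\qquad\prod_{(i,j)\in\lambda}\frac{Na}{\mathrm{hook}(i,j)}\Big(1+\frac{i-j}{KN}\Big).
\end{equation}
All character coefficients involved are non-negative, and $i\le N$. Therefore
\[I_N(a,b)\ge I^K_N\Big(\frac a{1+1/K},\frac b{1+1/K}\Big).\]
The lower bound follows from \eqref{FK}.

\emph{Step 2. Upper bound.} Put $\varphi_+(z)=e^{Naz}\prod_i(1+\xi_iz)$ and $\varphi_-(z)=e^{Nbz}$. Expand $\prod_j\varphi_\pm(z_j)=\sum_\lambda c^\pm_\lambda s_\lambda(z)$. Then
\begin{equation}\label{pairs}
I_N(a,b)=\sum_{\lambda-\bar\lambda\in\mathbb Z\cdot(1^N)}c^+_\lambda c^-_{\bar\lambda}\ge1
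\end{equation}
where both partitions have at most $N$ rows. Each $c^\pm$ is a Schur positive specialization, and $s_{\lambda+\pi}$ occurs in $s_\lambda s_\pi$. Hence $c^\pm_{\lambda+\pi}\le c^\pm_\lambda c^\pm_\pi$.

We have $\sum_\lambda2^{|\lambda|}c^\pm_\lambda\le\varphi_\pm(2)^N\le e^{CN^2}$. So for a suitable $C_1$, the pairs with $|\lambda|+|\bar\lambda|\le C_1N^2$ give at least half of \eqref{pairs}.

For such a pair and a positive integer $J$, let $\pi_i=(\min\{\lambda_i,\bar\lambda_i\}-JN)_+$. The partition $\pi$ has at most $k=\lfloor C_1N/J\rfloor$ rows. The partitions $\lambda-\pi$ and $\bar\lambda-\pi$ form another pair in \eqref{pairs}, with rows of length at most $(J+C_1)N$. Moreover,
\[\sum_\pi c^+_\pi c^-_\pi\le(\varphi_+(1)\varphi_-(1))^k\le e^{CN^2/J}\]
where the sum is over partitions with at most $k$ rows.

In the pairs with short rows, only the coefficients \eqref{hook} with $j\le(J+C_1)N$ occur. With $\vartheta=1-(J+C_1)/K$ and $K>J+C_1$, we conclude that
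\[I_N(a,b)\le2e^{CN^2/J}I^K_N(a/\vartheta,b/\vartheta).\]
Let $N$, $K$ and $J$ tend to infinity in this order, and use \eqref{FK}.\qed

\section{Asymptotic analysis for the lattice model}\label{s:lattice}

For class functions on $\SU(N)$, we write $\Phi\succeq\Phi'$ if $\Phi-\Phi'$ has non-negative coefficients in the irreducible characters. This relation is preserved under multiplication by functions $\succeq0$, and it implies $\int\Phi\ge\int\Phi'$. As $\Phi_N\succeq0$, the moments
\[W_N(k,l)=N^{-k-l}\int(\Tr U)^k(\Tr U^*)^l\,\Phi_N(U)\ud U\]
satisfy $0\le W_N(k,l)\le\sup|\Phi_N|\le e^{CN^2}$. Their generating function is
\begin{equation}\label{genW}
I_N(h_++a,h_-+b)=\sum_{k,l\ge0}\frac{(N^2a)^k(N^2b)^l}{k!\,l!}W_N(k,l).
\end{equation}
In particular, $\wt F$ is non-decreasing in $a$ and $b$ and convex in $(\log a,\log b)$.

Expanding the exponential in \eqref{defZ} gives the flux representation \cite{Ga,BCV0}
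\begin{equation}\label{flux}
Z_{N,\Gamma}=\sum_{m:\vec E\to\mathbb Z_{\ge0}}\ \prod_{e\in\vec E}\frac{(\gamma N^2/D)^{m_e}}{m_e!}\prod_{x\in V}W_N\Big(\sum_{x'}m_{xx'},\sum_{x'}m_{x'x}\Big).
\end{equation}
For $r,s\ge0$, define
\begin{equation}\label{defw}
w(r,s)=\inf_{a,b>0}\Big\{\wt F(a,b)+r\log\frac r{ea}+s\log\frac s{eb}\Big\}.
\end{equation}
By \eqref{lowerF},
\begin{equation}\label{lowerw}
w(r,s)\ge(r+s)\log(1-\eps)+\log\eps\qquad(0<\eps<1).
\end{equation}
The function $w-r\log r-s\log s$ is finite, concave and upper semicontinuous on the closed quadrant. Such a function on a polyhedral set is continuous \cite[Theorem~10.2]{Ro}. Hence $w$ is continuous.

Theorem~\ref{thm:lattice} follows from the next three statements, which we prove afterwards.

\begin{proposition}[Constant fluxes are optimal]\label{prop:jensen}
Let $j_e\ge0$ for $e\in\vec E$. Put $r_x=D^{-1}\sum_{x'}j_{xx'}$ and $s_x=D^{-1}\sum_{x'}j_{x'x}$. Then
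\[\sum_{x\in V}w(r_x,s_x)\le\frac1D\sum_{e\in\vec E}w(j_e,j_e).\]
\end{proposition}

\begin{lemma}\label{lem:upper}
For every $\eps>0$ and all large $N$, the bound
\[W_N(k,l)\le\exp\big(N^2[w(r,s)+\eps(1+r+s)]\big)\]
holds for all $k=rN^2$ and $l=sN^2$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For every $p>0$, there are $r\ge0$ and multiples $k_N$ of $D$ with $k_N/N^2\to r$ such that
\[\liminf_{N\to\infty}N^{-2}\log W_N(k_N,k_N)\ge G(p)+r\log\frac{r^2}{e^2p}.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Put $j_e=Dm_e/N^2$ and $\gamma'=\gamma e^{3\eps}$. We apply $m!\ge(m/e)^m$, Lemma~\ref{lem:upper} and Proposition~\ref{prop:jensen}. The term of \eqref{flux} indexed by $m$ is then at most
\[e^{-\eps\sum m_e}\exp\bigg(N^2\Big[\eps|V|+\frac1D\sum_{e\in\vec E}\Big(w(j_e,j_e)+j_e\log\frac{e\gamma'}{j_e}\Big)\Big]\bigg).\]
For $j>0$, we restrict \eqref{defw} to $ab=\gamma'j$ and get
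\[w(j,j)+j\log\frac{e\gamma'}j\le G(\gamma'j)-j\le\FF(\gamma').\]
The resulting bound extends to $j=0$ by continuity. Since $|\vec E|=D|V|$, summation over $m$ gives
\[\frac{\log Z_{N,\Gamma}}{N^2|V|}\le\FF(\gamma')+\eps+\frac D{N^2}\log\frac1{1-e^{-\eps}}.\]
By \eqref{upperF}, we have $G(p)\le2\sqrt p+C$. Thus $\FF$ is a finite convex function of $1/\gamma$, hence continuous. This proves the upper bound.

For the lower bound, fix $p>0$ and keep only the term $m_e\equiv k_N/D$ in \eqref{flux}. By Lemma~\ref{lem:lower} and Stirling's formula,
\[\frac{\log Z_{N,\Gamma}}{N^2|V|}\ge G(p)+r\log\frac{\gamma r}{ep}-o(1)\ge G(p)-\frac p\gamma-o(1).\]
None of the error terms depends on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jensen}]
We have $w^\delta\downarrow w$ pointwise, because $F^\delta\downarrow F$. So we may assume that $\nu$ is regular. By continuity, we may also assume that all $j_e$ are positive.

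Put $r=a\wt F_a$ and $s=b\wt F_b$. We apply Proposition~\ref{prop:hess} at the point $(h_++a,h_-+b)$. The Hessian of $\wt F$ in the variables $(\log a,\log b)$ is
\begin{equation}\label{H}
H=\begin{pmatrix}r+\alpha&\zeta\\\zeta&s+\beta\end{pmatrix},\qquad\alpha=a^2\rho^2\kappa,\quad\beta=b^2\rho^{-2}\kappa,\quad\zeta=ab(v^2-\kappa),
\end{equation}
and
\begin{equation}\label{signs}
\alpha,\beta>0,\qquad r,s\ge abv>\zeta>0.
\end{equation}
So $H$ is positive definite. By \eqref{lowerF}, the infimum in \eqref{defw} is attained for all $r,s>0$. Hence $(a,b)\mapsto(r,s)$ is a diffeomorphism of $(0,\infty)^2$. We have $w_r=\log(r/a)$ and $w_s=\log(s/b)$, and the Hessian of $w$ is $\operatorname{diag}(1/r,1/s)-H^{-1}$. It follows that
\[w_{rs}=\frac\zeta{\det H}>0.\]
On the diagonal $r=s$,
\[w_{rr}+w_{rs}=\frac1r-\frac{r+\beta-\zeta}{\det H}=\frac{\alpha(r+\beta)+\zeta(r-\zeta)}{r\det H}>0,\]
and likewise $w_{ss}+w_{rs}>0$.

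Choose functions $w_1,w_2$ on $(0,\infty)$ with
\[w_1'(r)=w_r(r,r),\qquad w_2'(r)=w_s(r,r),\qquad w_1(r)+w_2(r)=w(r,r).\]
Both are convex by the last two inequalities. Since $w_{rs}>0$, for either order of $r$ and $s$ we have
\[w(r,s)-w(s,s)=\int_s^rw_r(r',s)\ud r'\le\int_s^rw_r(r',r')\ud r'=w_1(r)-w_1(s).\]
That is, $w(r,s)\le w_1(r)+w_2(s)$. We now apply Jensen's inequality to $w_1$ on the edges which leave $x$, and to $w_2$ on the edges which enter $x$. Summation over $x$ gives
\[\sum_xw(r_x,s_x)\le\frac1D\sum_e\big(w_1(j_e)+w_2(j_e)\big)=\frac1D\sum_ew(j_e,j_e).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
If $r+s$ exceeds a constant depending on $\eps$, the bound follows from $W_N\le e^{CN^2}$ and \eqref{lowerw}. On the remaining compact set, $w$ is continuous. So finitely many pairs $(a,b)$ suffice to approximate the infimum \eqref{defw} within $\eps/2$. For each of these pairs, we bound one term of \eqref{genW} by the whole sum, and apply Theorem~\ref{thm:onesite} and Stirling's formula.
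\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $(a,b)$ be a minimizer in \eqref{defG}. Then $a\wt F_a=b\wt F_b=:r$. After normalization, the terms of \eqref{genW} form a probability distribution for $(k,l)$. By Theorem~\ref{thm:onesite}, its scaled logarithmic moment generating function has a differentiable limit. Chernoff's bound shows that $N^{-2}(k,l)$ concentrates at $(r,r)$. So there are $k,l=rN^2+o(N^2)$ with
\begin{equation}\label{goodkl}
N^{-2}\log W_N(k,l)\ge G(p)+r\log\frac{r^2}{e^2p}-o(1).
\end{equation}
We modify $k$ and $l$ by $o(N^2)$ in three steps, each of which preserves \eqref{goodkl}. We shall use that $|\Tr U|^2\succeq1$, which gives
\begin{equation}\label{meson}
W_N(k+1,l+1)\ge N^{-2}W_N(k,l).
\end{equation}

\emph{Step 1. We achieve $k\equiv l\pmod N$.} Let $0\le j<N$. Suppose first that $M_N\ge1$. By Pieri's rule, $(\Tr U)^je_i(U)\succeq e_{i+j}(U)$, where the indices are taken modulo $N$. Therefore
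\[(\Tr U)^j\det(1+\xi_1U)\succeq\tfrac12e^{-N|\log\xi_1|}\det(1+\xi_1U).\]
By \eqref{A}, we have $|\log\xi_1|=o(N)$. So $W_N(k+j,l)\ge e^{-o(N^2)}W_N(k,l)$.

Suppose next that $M_N=0$ and $h_+>0$. Let $W^0_N$ denote the moments for $h_+=0$. Then
\[W_N(k,l)=\sum_{i\ge0}\frac{(N^2h_+)^i}{i!}W_N^0(k+i,l).\]
By \eqref{goodkl} and $W_N^0\le e^{CN^2}$, the terms with $i\le C'N^2$ give at least half of the sum if $C'$ is large. Take the largest of them, and compare it with the term of index $i+j$ in $W_N(k,l+j)$. By \eqref{meson} for $W^0_N$, we get $W_N(k,l+j)\ge e^{-O(N\log N)}W_N(k,l)$. The case $h_->0$ is symmetric.

If $M_N=0$ and $h_\pm=0$, then $k\equiv l$ holds already, because $W_N(k,l)\ne0$.

\emph{Step 2. We achieve $k=l$.} Suppose that $l-k=jN>0$, so that $j=o(N)$. The multiplicity of the trivial character in $(\Tr U)^{jN}$ is the number of standard tableaux of shape $(j^N)$. By the hook formula, it is at least $(jN)!/(2N)^{jN}\ge(j/2e)^{jN}$. Hence
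\[W_N(l,l)\ge\Big(\frac j{2eN}\Big)^{jN}W_N(k,l)=e^{-o(N^2)}W_N(k,l).\]
The case $k>l$ is symmetric.

\emph{Step 3.} Fewer than $D$ applications of \eqref{meson} make $k$ divisible by $D$.
\end{proof}

\section{Proofs of the results on the phase diagram}\label{s:phase}

\subsection{Proof of Theorem~\ref{thm:unique}}

\emph{Step 1. Strict concavity.} Let $p$ vary in a compact subinterval of $(0,\infty)$. By \eqref{upperF} and \eqref{lowerF}, the minimizers in \eqref{defG} for all the measures $\nu^\delta$ and $\nu$ stay in a compact subset of $(0,\infty)^2$. We work on a compact neighbourhood of this set and use the notation \eqref{H} for $\nu^\delta$. All constants are independent of $\delta$.

By \eqref{Fgrad},
\[\frac{r-abv}{a\rho}+\frac{\rho(s-abv)}b\ge v\Big(h_+\rho+\frac{h_-}\rho+\frac18\int(1-t^2)\ud\nu\Big).\]
We have $v\ge c$ and $|u|\le C$, and $h_+,h_-,\nu$ are not all zero. Together with \eqref{signs}, this gives
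\begin{equation}\label{gap}
r+s-2abv\ge c.
\end{equation}
The second derivative of $\wt F^\delta$ in $\log a$ along the hyperbola $ab=p$ is
\[\Sigma=r+s+\alpha+\beta-2\zeta\in[c,C].\]
Letting $\delta\to0$, we see that $\wt F$ has a unique minimizer on each hyperbola.

At the minimizer for $\nu^\delta$, we have $r=s=p\,(G^\delta)'(p)$ and $\mathrm dr/\mathrm d\log p=\det H/\Sigma$. Since $\alpha\beta=p^2\kappa^2$,
\[\frac{\mathrm d\log(G^\delta)'}{\mathrm d\log p}=\frac{\det H}{r\Sigma}-1=-\frac{(r-\zeta)^2-\alpha\beta}{r\Sigma}=-\frac{(r-pv^2)(r-pv^2+2p\kappa)}{r\Sigma}.\]
By \eqref{gap}, the right-hand side is at most $-c$, and $(G^\delta)'\ge c$. So $(G^\delta)''\le-c$. Since $G^\delta\downarrow G$, the function $G$ is strictly concave.

\emph{Step 2. The mean field equations.} The function $G$ is convex in $\log p$. It is touched from above at each point by a $C^1$ function, namely $\wt F$ along the ray through the minimizer. Hence $G$ is differentiable, and $pG'(p)=a\wt F_a=b\wt F_b$ at the minimizer.

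By the convexity of $\wt F$ in logarithmic variables, a positive pair $(a,b)$ solves \eqref{MF} if and only if it is the minimizer for $p=ab$ and $G'(p)=1/\gamma$. Set $G(0)=G(0+)$. The strictly concave function $G(p)-p/\gamma$ has a unique maximizer $p_*\in[0,\infty)$. The first assertion follows.

\emph{Step 3. Differentiability.} We use Danskin's theorem \cite[Proposition~B.25]{Be}. Suppose that a continuous function is convex and differentiable in a parameter, and that it has a unique maximizer in its other variable, which ranges over a compact set. Then the maximum is differentiable in the parameter, and its derivative is the partial derivative at the maximizer. This applies directly to the parameter $1/\gamma$.

For the chemical potential, we rescale $(a,b)$ to $(e^\mu a,e^{-\mu}b)$, which preserves $ab$, and we shift $u$ in \eqref{defF}. This gives
\begin{equation}\label{Gmu}
G(p;\mu)=\min_{ab=p}\ \max_q\{f(1,q)+\mu q\}
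\end{equation}
where $f$ is evaluated at $(h_++a,h_-+b)$ with the data for $\mu=0$.

The inner maximum is jointly convex in $(\log a,\log b,\mu)$, as it is a limit of logarithms of series with non-negative coefficients. So $G$ is jointly convex in $(\log p,\mu)$. By Dini's theorem, it extends continuously to $p=0$.

For $\nu^\delta$, the second $\mu$-derivative of the inner maximum is $1/|\log(1-v)|\le1/v$. By Proposition~\ref{prop:hess}, this is bounded by some $C$ for bounded $a,b,\mu$. Concavity is preserved under limits and minima. Hence $G(p;\mu)-C\mu^2/2$ is locally concave in $\mu$ for each $p\ge0$. Being also convex in $\mu$, the function $G(p;\mu)$ is differentiable in $\mu$. Danskin's theorem now shows that $\pa_\mu\FF$ exists.

Finally, $\log Z_{N,\Gamma}$ is convex in $(\log\gamma,\mu)$, and hence so is $\FF$. A convex function with partial derivatives is $C^1$, and the derivatives of convex functions which converge to it converge as well. This proves the second assertion.\qed

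\subsection{Proof of Theorem~\ref{thm:heavy}}\label{ss:heavy}

\emph{Step 1. One site.} Let $\nu=0$, $a=ye^\theta$ and $b=ye^{-\theta}$. Shifting $u$ shows that $f(1,q)$ equals its value for $\theta=0$ plus $\theta q$. For $\theta=0$, the equations \eqref{saddle} read
\begin{equation}\label{saddle0}
n=2yv\cosh u,\qquad q=2y(1-v)\sinh u.
\end{equation}
If $q\ne0$, then $n/\cosh u+q/\sinh u=2y$ has exactly one solution $u$ with the sign of $q$. So \eqref{saddle0} is an analytic diffeomorphism from $\R\times[0,1)$ onto
\[\{n\ge0,\ q\ne0\}\cup\{0\le n<2y,\ q=0\}.\]
This set contains the segment from each of its points $(n,q)$ to $(0,q)$. The proof of \eqref{fnn}--\eqref{fa} therefore applies on it. In particular, $f(1,q)$ is analytic in $(q,a,b)$ with $f_{qq}<0$ whenever $q\ne0$ or $y>1/2$.

Let $y\le1/2$. For $n<2y$ we have $g(n,0)=n\log(n/2y)+2y-n$, and for $n\ge2y$ we have $g(n,0)=0$. Hence $f(1,0)=y^2$. As $q\downarrow0$, the solution $u$ of \eqref{saddle0} decreases to $\arccosh\max\{1,n/2y\}$. Since $g_q=-u$, we obtain for general $\theta$
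\begin{equation}\label{kink}
f_q(1,0\pm)=\theta\mp\int_{2y}^1\arccosh\frac n{2y}\ud n=\theta\mp\mu_c(y).
\end{equation}
Let $\mathcal R=\{y\le1/2,\ |\theta|\le\mu_c(y)\}$. On $\mathcal R$, the unique maximizer is $q_*=0$ and $F=ab$. As $F$ is $C^1$, its gradient on $\mathcal R$ is $(b,a)$. Outside $\mathcal R$, we have $q_*\neq0$ or $y>1/2$. There $F$ is analytic and satisfies \eqref{Fhess} and \eqref{Fgrad}, and $q_*=0$ only if $\theta=0$.

\emph{Step 2. The lattice.} Passing to the limit in \eqref{Fgrad} gives $\wt F_a,\wt F_b\ge c$ for bounded arguments, since $h_\pm>0$. Hence $G'(p)^2=\wt F_a\wt F_b/p\to\infty$ as $p\to0$, and $p_*>0$. By Theorem~\ref{thm:unique}, the system
\begin{equation}\label{MFtotal}
a=h_++\gamma F_b(a,b),\qquad b=h_-+\gamma F_a(a,b)
\end{equation}
has a unique solution in $(0,\infty)^2$, and
\[\FF=F(a,b)-(a-h_+)(b-h_-)/\gamma.\]
The solution is locally bounded and unique, so it depends continuously on the parameters. Step 3 of the previous proof and \eqref{Gmu} show that $\pa_\mu\FF=q_*$.

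If the solution is in $\mathcal R$, then $\gamma<1$ and $(a,b)=(h_+,h_-)/(1-\gamma)$, so the parameters are in $\mathcal C$. Conversely, on $\mathcal C$ this pair belongs to $\mathcal R$ and solves \eqref{MFtotal}. Substitution gives $\FF=h^2/(1-\gamma)$, which is the first assertion.

Outside $\mathcal C$, the solution is outside $\mathcal R$. By \eqref{Fhess}, the Jacobian of \eqref{MFtotal} is
\[(1-\gamma F_{ab})^2-\gamma^2F_{aa}F_{bb}=(1-\gamma v^2)(1-\gamma v^2+2\gamma\kappa).\]
It is positive, because $\gamma va\le\gamma F_b=a-h_+<a$. The implicit function theorem shows that $\FF$ is analytic. If $q_*=0$, then $a=b$ and $F_a=F_b$, which forces $\mu=0$. This proves the second assertion.

\emph{Step 3. The onset.} Let $z=\mu-\mu_c(y_0)\downarrow0$. Then $q_*\downarrow0$ and $y\to y_0<1/2$. For $n=1$ and $0<q\le q_*$, the solution $u$ of \eqref{saddle0} stays in a compact subset of $(0,\infty)$. So $1-v$ is of exact order $q$. By \eqref{kink} and \eqref{fnn},
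\[\theta-\mu_c(y)=-\int_0^{q_*}\log(1-v)\ud q=q_*\log\frac1{q_*}+O(q_*).\]
By \eqref{fa}, we have $F_a=b+O(q_*)$ and $F_b=a+O(q_*)$. Hence \eqref{MFtotal} gives $\theta=\mu+O(q_*)$ and $y=y_0+O(q_*)$. Thus $z=q_*\log(1/q_*)+O(q_*)$, which proves the third assertion.

By the symmetry $\mu\to-\mu$, the free energy is not analytic at any boundary point of $\mathcal C$ with $y_0<1/2$. The other boundary points are limits of these, and the set of points of analyticity is open.\qed

\end{document}
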